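\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\hypersetup{colorlinks, linkcolor={teal}, citecolor={teal}, urlcolor={teal}}
\calclayout

\theoremstyle{plain}
	\newtheorem{theorem}{Theorem}
	\newtheorem{lemma}[theorem]{Lemma}
	\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
	\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\oB}{\overline{B}}

\begin{document}
\title[Mutually touching infinite cylinders]{A superlinear lower bound for mutually touching infinite cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(d)$ be the largest size of a family of congruent infinite cylinders in $\R^d$ any two of which touch.
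The parameter count behind Littlewood's value $N(3)=7$ predicts that $N(d)$ grows linearly, and the best general construction so far has $2d-2$ cylinders.
We prove that $N(d)\geq c\,d^{6/5}(\log d)^{-3/5}$ for an absolute constant $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

Littlewood \cite{Littlewood} asked whether seven congruent infinite cylinders in $\R^3$ can all touch one another, seven being the number that a count of parameters suggests.
The question makes sense in every dimension.
Passing to the axes, let $N(d)$ be the largest number of lines in $\R^d$ such that any two of them are at distance exactly $1$.

In dimension three the count is right.
Boz\'oki, Lee, and R\'onyai \cite{BLR} constructed seven cylinders.
The upper bound $24$ of A.~Bezdek \cite{Bezdek} was lowered to $18$ by Koizumi \cite{Koizumi}, to $10$ by Dillon, Koizumi, and Luo \cite{DKL}, and to $9$ by H\"ofer \cite{Hoefer}.
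Recently Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS} gave a computer-assisted proof that $N(3)=7$.

Much less is known about the problem in higher dimensions, which was raised in \cite{BLR} and \cite{DKL}.
A construction in \cite{DKL} gives $N(d)\geq 2d-2$, and Solymosi and Zahl \cite{SZ} proved that $N(d)\leq 4d\cdot 7^{2d-3}$.
As noted in \cite{SZ}, the parameter count allows $n$ lines when
$$
(2d-2)n\geq \binom n2+\binom{d+1}{2},
$$
which forces $n\leq(2+\sqrt3+o(1))d$.
We show that this prediction does not even have the right order of magnitude.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $d\geq 2$,
$$
N(d)\geq c\,\frac{d^{6/5}}{(\log d)^{3/5}}.
$$
\end{theorem}

Here is an outline of the construction.
Think of a line as the trajectory of a particle moving with constant velocity.
We take $m^3$ clusters of $R^3$ particles, each cluster much slower than the previous one.
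When the ratio of the speeds tends to zero, the contact equations become simpler, and they have a solution in which the clusters share most of their coordinates.
The true equations far outnumber the unknowns, so the implicit function theorem does not apply to them directly.
However, we arrange that the matrices of inner products of the limit solution agree, outside a sparse set of entries, with matrices of low rank which also solve the equations, although they need not come from vectors in a Euclidean space.
This second solution can be deformed by explicit formulas, and the deformation has enough free parameters to repair the exceptional entries.
The outcome is the following statement, from which Theorem~\ref{main} follows by taking $m$ close to $R/\log R$.

\begin{theorem}\label{clusters}
For all integers $2\leq m\leq R$, there are $m^3R^3$ lines at pairwise distance $1$ in a Euclidean space of dimension $O(m^2R^3+m^3R^2\log R)$.
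\end{theorem}

Li \cite[Question 10.1]{Li1} asked for the order of growth, for fixed $k$, of the largest number $N_k(d)$ of $k$-dimensional affine subspaces of $\R^d$ at pairwise distance $1$.
We have $N_0(d)=d+1$ and $N_1(d)=N(d)$.
A variant of the product constructions in \cite{DKL,Li2} shows that $k=0$ is the only case of linear growth.

\begin{corollary}\label{flats}
For every $k\geq1$ there is $c_k>0$ such that, for all large $d$,
$$
N_k(d)\geq
\begin{cases}
c_k\,d^{k/2+1}&(k\text{ even}),\\
c_k\,d^{k/2+7/10}(\log d)^{-3/5}&(k\text{ odd}).
\end{cases}
$$
\end{corollary}

\section{Three algebraic lemmas}

As in \cite{Koizumi,DKL}, we describe a family of lines by matrices.
Let $\cI$ be a finite set with weights $z_i>0$ $(i\in\cI)$.
A \emph{triple} $(C,X,W)$ consists of three real $\cI\times\cI$ matrices such that $C$ and $W$ are symmetric and
$$
C_{ii}=-1,\qquad X_{ii}=0,\qquad W_{ii}=z_i^2.
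$$
The \emph{form} of the triple is the quadratic form
$$
Q(u,v)=-\tfrac12u^\top Cu-2v^\top Xu+v^\top Wv
\qquad\Bigl(u,v\in\R^{\cI},\ \sum_iu_i=0\Bigr).
$$
The first lemma is a version for lines of Schoenberg's embedding criterion \cite{Schoenberg}.

\begin{lemma}\label{realization}
Let $(C,X,W)$ be a triple, and let $\lambda_i>0$ be such that the numbers $\lambda_iz_i$ are distinct and less than $1$. Put
$$
A_{ij}=\lambda_i^2z_i^2+\lambda_j^2z_j^2-2\lambda_i\lambda_jW_{ij},\quad
B_{ij}=\lambda_iX_{ij}+\lambda_jX_{ji},\quad
\oB_{ij}=\lambda_iX_{ij}-\lambda_jX_{ji}.
$$
Suppose that $(4-A_{ij})(A_{ij}C_{ij}-B_{ij}^2)=A_{ij}\oB_{ij}^2$ for all $i\neq j$, and that
\begin{equation}\label{corrected}
Q(u,v)-\frac14\Bigl(\sum_i\lambda_iz_i^2v_i\Bigr)^2
\end{equation}
is positive semi-definite of rank $d$. Then $N(d+1)\geq|\cI|$.
\end{lemma}

\begin{proof}
Write \eqref{corrected} as $\|F(u,v)\|^2$, where $F$ is a linear map to $\R^d$.
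Fix $i_0\in\cI$, and put $y_i=F(e_i-e_{i_0},0)$ and $q_i=F(0,e_i)$, where $(e_i)$ is the standard basis. Then
$$
\|y_i-y_j\|^2=1+C_{ij},\quad \langle q_i,y_i-y_j\rangle=X_{ij},\quad
\langle q_i,q_j\rangle=W_{ij}-\tfrac14\lambda_i\lambda_jz_i^2z_j^2.
$$
Let $L_i\subset\R\times\R^d$ be the line through $(0,y_i)$ with direction $w_i=(1-\frac12\lambda_i^2z_i^2,\ \lambda_iq_i)$.
We have $\langle w_i,w_j\rangle=1-A_{ij}/2$.
Thus the $w_i$ are unit vectors, and no two are parallel, because their first coordinates are positive and distinct.
For $i\neq j$, the vectors $w_i-w_j$ and $w_i+w_j$ are orthogonal and have squared lengths $A_{ij}$ and $4-A_{ij}$.
Their inner products with $(0,y_i-y_j)$ are $B_{ij}$ and $\oB_{ij}$. Hence
\[
d(L_i,L_j)^2=1+C_{ij}-\frac{B_{ij}^2}{A_{ij}}-\frac{\oB_{ij}^2}{4-A_{ij}}=1.\qedhere
\]
\end{proof}

The second lemma is the classical approximation of a reciprocal by Chebyshev polynomials.

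\begin{lemma}\label{approximation}
Let $0<\nu<1$ and $n\geq1$. There is an even polynomial $f$ of degree less than $2n$ such that $|1-x^2f(x)|\leq2e^{-2n\nu}$ for $\nu\leq|x|\leq1$.
\end{lemma}

\begin{proof}
Let $P_n$ be the polynomial with $P_n(\cos t)=\cos nt$, and define $f$ by
$$
1-x^2f(x)=P_n\Bigl(\frac{1+\nu^2-2x^2}{1-\nu^2}\Bigr)\Big/P_n\Bigl(\frac{1+\nu^2}{1-\nu^2}\Bigr).
$$
For $\nu\leq|x|\leq1$ the numerator lies in $[-1,1]$.
The denominator is $(y^n+y^{-n})/2$, where $y=(1+\nu)/(1-\nu)\geq e^{2\nu}$.
\end{proof}

Let $R\geq2$ be an integer and put $K=R^3$.
We call an ordered pair $(k,l)\in\{1,\dots,K\}^2$ \emph{near} if $0<|k-l|<R/2$.
The third lemma rests on a harmonious coloring (see \cite{HK}) of the graph of near pairs.

\begin{lemma}\label{interpolation}
There are real numbers $x_1,\dots,x_K$ with $(k-\frac12)/K<x_k<k/K$ and an integer $D_0=O(R^2\log R)$ with the following property.
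Every real function on the set of near pairs has the form $(k,l)\mapsto F(x_k,x_l)$, where $F$ is a polynomial of degree less than $D_0$ in each variable.
\end{lemma}

\begin{proof}
Let $\pi_0,\dots,\pi_{R-1}$ be the first $R$ primes greater than $R$, and put $D_0=\sum_j\pi_j$.
Chebyshev's bound for primes gives $D_0=O(R^2\log R)$.
Give $k$ the color $(j,\,k\bmod\pi_j)$, where $j=k\bmod R$.
There are at most $D_0$ colors.

Suppose that the near pairs $(k,l)$ and $(k',l')$ have the same ordered pair of colors.
Then $k-l\equiv k'-l'\pmod R$, so $k-l=k'-l'$.
Since $k\not\equiv l\pmod R$, the number $k-k'=l-l'$ is divisible by $R$ and by two different primes greater than $R$.
Hence it is zero.

Number the colors, and for the moment let $x_k$ be the number of the color of $k$.
The near pairs then give distinct points of a $D_0\times D_0$ grid, so the evaluation map $F\mapsto(F(x_k,x_l))$ is surjective by Lagrange interpolation.
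Therefore some maximal minor of this map is a non-zero polynomial in $x_1,\dots,x_K$, and it cannot vanish on the whole open box in the statement.
\end{proof}

\section{A degenerate configuration}

Fix integers $2\leq m\leq R$, put $K=R^3$ and $M=m^3$, and take $x_1,\dots,x_K$ from Lemma~\ref{interpolation}.
Note that $|k-l|/(2K)\leq|x_k-x_l|\leq1$. Put
$$
T=K^{c_0},\qquad z_k=T^2+Tx_k,
$$
where $c_0$ is a large absolute constant, to be chosen in Lemma~\ref{positivity}.

From now on, \emph{all products, powers and quotients of $K\times K$ matrices are taken entry by entry}.
A real number stands for the matrix all of whose entries equal that number, and $I$ denotes an identity matrix.
We write $z$ and $z'$ for the matrices with $(k,l)$ entries $z_k$ and $z_l$, and put $\Delta=z-z'$.

\subsection*{Degrees}
Choose $s_k>0$ so that $\frac12(1,x_k,x_k^2,T^2/z_k,s_k)$ is a unit vector, and let $\varphi$ be the Gram matrix of these $K$ vectors.
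For an integer $D\geq1$ to be fixed in a moment, put $\Phi=\varphi^D$.
The matrix $\Phi^j$ is the Gram matrix of the $jD$-th tensor powers of the same vectors.
So it is positive semi-definite with unit diagonal, and its column space $V_j$ is spanned by the products of at most $jD$ of the functions $x_k$, $x_k^2$, $1/z_k$, $s_k$ of $k$.
Since $s_k^2$ is a linear combination of $z_k^{-2},\dots,z_k^4$, the space $V_j$ lies in the span of the functions $z_k^i$ and $s_kz_k^i$ with $-jD\leq i\leq2jD$. Hence
\begin{equation}\label{dimension}
\dim V_j\leq6jD+2.
\end{equation}

We say that a $K\times K$ matrix has \emph{degree at most $j$} if its rows and columns lie in $V_j$.
The degree of a product is at most the sum of the degrees.
The matrices $z$, $z'$, $1/z$, $\Delta$, $\varphi$, $\Phi$ have degree at most $1$.
We fix $D=O(R^2\log R)$ so large that the following matrices exist.
\begin{itemize}
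\item A symmetric matrix $H^0$ of degree at most $1$ such that
\begin{equation}\label{far}
|1-\Delta^2H^0|<T^{-30}\quad\text{at all pairs $k\neq l$ that are not near.}
\end{equation}
Take $H^0_{kl}=T^{-2}f(x_k-x_l)$, using Lemma~\ref{approximation} with $\nu=1/(4R^2)$.
\item For each near pair $(k,l)$, a matrix $L^{kl}$ of degree at most $1$ which is $1$ at $(k,l)$ and $0$ on the diagonal and at all other near pairs, with $L^{lk}=(L^{kl})^\top$.
Multiply a matrix given by Lemma~\ref{interpolation} by $\Delta^2$.
\end{itemize}

\subsection*{Clusters}
Identify $\{1,\dots,M\}$ with the cube $\{1,\dots,m\}^3$ in any way.
For $i=1,2,3$, write $a\sim_ib$ if $a$ and $b$ differ in the $i$-th coordinate and in no other.
We define some $M\times M$ matrices with entries $0$ and $1$.
The matrix $E_i$ has a $1$ at $(a,b)$ if $a=b$ or $a\sim_ib$.
The matrix $G$ has a $1$ if $a$ and $b$ have the same third coordinate, and $J$ is the all-one matrix.
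Put $E=E_1+E_2+E_3$.
Then $E$ has rank at most $3m^2$, and
\begin{equation}\label{order}
0\preceq F\preceq m^2E\qquad(F=E_1,E_2,E_3,G,J).
\end{equation}

Our triples are indexed by $\cI=\{1,\dots,M\}\times\{1,\dots,K\}$, and $(a,k)$ has weight $z_k$.
We split a vector $u\in\R^{\cI}$ into $u_1,\dots,u_M\in\R^K$ and a matrix into $K\times K$ blocks.
A block matrix has degree at most $j$ if all its blocks do.
Define seminorms by
$$
|u|_E^2=u^\top(E\otimes I)u,\qquad |u|_j^2=u^\top(I\otimes\Phi^j)u.
$$
We will repeatedly use the following facts.
First, $|u|_j$ is bounded by a multiple of $|u|_{j+1}$.
Second, if a block matrix $Z$ has degree at most $j$, then $|v^\top Zu|$ is bounded by a fixed multiple of $\|Z\|\,|v|_j|u|_j$.
Third, for $F$ as in \eqref{order} and for \emph{any} $K\times K$ matrix $\Psi$,
\begin{equation}\label{shared}
|v^\top(F\otimes\Psi)u|\leq m^2\|\Psi\|\,|v|_E|u|_E.
\end{equation}
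We say that a triple has \emph{type $(i,j)$} if its form lies between two positive multiples of
$$
|u|_E^2+|v|_E^2+|u|_i^2+|v|_j^2.
$$

We will apply Lemma~\ref{realization} with $\lambda_{(a,k)}=\delta\rho^a$.
For $a\leq b$, write $X'_{ab}=(X_{ba})^\top$ and
$$
r=\rho^{b-a},\qquad\lambda=\delta\rho^a,
$$
$$
A_{ab}=z^2+r^2z'^2-2rW_{ab},\qquad B_{ab}=X_{ab}+rX'_{ab},\qquad\oB_{ab}=X_{ab}-rX'_{ab}.
$$
After division by $\lambda^2$, the equations of Lemma~\ref{realization} become
\begin{equation}\label{contact}
(4-\lambda^2A_{ab})(A_{ab}C_{ab}-B_{ab}^2)=\lambda^2A_{ab}\oB_{ab}^2\qquad(a\leq b).
\end{equation}
These also make sense for $\rho=\delta=0$, where $r=1$ if $a=b$ and $r=0$ otherwise.
In that case they read
\begin{equation}\label{limit}
z^2C_{ab}=X_{ab}^2\quad(a<b),\qquad(z^2+z'^2-2W_{aa})C_{aa}=(X_{aa}+X'_{aa})^2.
\end{equation}

\subsection*{A family of solutions}
Put $\mu=T^{-4}$ and $\kappa=T^{-9}$. For any symmetric $K\times K$ matrix $H$, define symmetric matrices
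\begin{align*}
p&=1+\mu H,&
g&=1-2T^{-1}+T^{-1}(\varphi+\Phi^6),\\
\Gamma&=\Delta^2(p^2+6\kappa p+3\kappa^2)-g,&
S&=\Delta^2(p+3\kappa)H\sum_{j=0}^{14}(1-\Gamma H)^j,\\
\theta&=(p+3\kappa)(1-\Gamma H)^{15},&
\psi&=\frac{(p+\kappa)^2-(p+\kappa-\theta)^2}{2\kappa}.
\end{align*}
Summing the geometric series gives
\begin{equation}\label{divisible}
\Gamma S=\Delta^2(p+3\kappa-\theta).
\end{equation}
Let $\eta=J\otimes p+E\otimes\kappa+G\otimes\psi-E_2\otimes(\theta+\psi)$. Its blocks are
$$
\eta_{ab}=\begin{cases}
p+3\kappa-\theta&(a=b),\\
p+\kappa+\psi&(a\sim_1b),\\
p+\kappa-\theta&(a\sim_2b),\\
p+\kappa&(a\sim_3b),\\
p+\psi&(a,b\text{ differ exactly in the first two coordinates}),\\
p&(\text{otherwise}).
\end{cases}
$$
We define a triple $\cT(H)=(C,X,W)$ by
\begin{gather*}
C_{ab}=\Delta^2\eta_{ab}^2\quad(a\neq b),\qquad C_{aa}=\Gamma,\qquad X_{ab}=z\Delta\eta_{ab},\\
W=J\otimes\tfrac12(z^2+z'^2-\Gamma S^2)+T^{-1}(I-J)\otimes\Phi^{500}+\kappa(E-3J)\otimes(1-\Delta^2H).
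\end{gather*}
The diagonal entries are as required, since $\Delta$ has zero diagonal and $g$ has unit diagonal.
By \eqref{divisible}, we have $X_{aa}+X'_{aa}=\Gamma S$ and $z^2+z'^2-2W_{aa}=\Gamma S^2$.
Therefore \emph{$\cT(H)$ satisfies \eqref{limit} for every $H$}.
Going through the six cases above, we also find
\begin{equation}\label{Cformula}
\begin{split}
C={}&J\otimes\Delta^2p^2+E\otimes\Delta^2(2\kappa p+\kappa^2)-I\otimes g\\
&+(G-E_2)\otimes\Delta^2\psi(2p+\psi)+(E_1-E_2)\otimes2\kappa\Delta^2\psi.
\end{split}
\end{equation}
(The case $a\sim_2b$ is the definition of $\psi$.)

\begin{lemma}\label{positivity}
If the absolute constant $c_0$ is large enough, then the following holds.
Suppose that $|1-\Delta^2H|\leq T^{-30}$ at all pairs $k\neq l$.
Then $\cT(H)$ has type $(6,500)$, and no entry of $\Gamma$ is zero.
\end{lemma}

\begin{proof}
In this proof, $O^*(y)$ denotes a number, or a matrix with entries, of absolute value at most $K^cy$, where $c$ is an absolute constant independent of $c_0$.

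Off the diagonal we have $T/(2K)\leq|\Delta|\leq T$, and hence
$$
H=O^*(T^{-2}),\quad p=1+O^*(T^{-6}),\quad g=1+O^*(T^{-1}),\quad\Gamma H=1+O^*(T^{-2}).
$$
So off the diagonal $\Gamma\neq0$, $\theta=O^*(T^{-30})$, $\psi=O^*(T^{-21})$, and by \eqref{divisible}
$$
\Gamma S^2-\Delta^2=\frac{\Delta^2}{\Gamma}\Bigl(\Delta^2(p+3\kappa-\theta)^2-\Gamma\Bigr)=\frac{\Delta^2}{\Gamma}\bigl(g+O^*(T^{-16})\bigr)=1+O^*(T^{-1}).
$$
On the diagonal, $\Delta=S=0$ and $\Gamma=-1$. Thus the following hold at all entries:
\begin{align*}
1-\Delta^2H&=I+O^*(T^{-30}),\\
\Delta^2p^2&=\Delta^2+2\mu(1-I)+O^*(T^{-10}),\\
\Delta^2(2\kappa p+\kappa^2)&=(2\kappa+\kappa^2)\Delta^2+2\kappa\mu(1-I)+O^*(T^{-43}),\\
z\Delta p&=z\Delta+O^*(T^{-3}),\\
\tfrac12(z^2+z'^2-\Gamma S^2)&=zz'-\tfrac12(1-I)+O^*(T^{-1}).
\end{align*}
By \eqref{shared}, the terms of \eqref{Cformula} and of $X$ that contain $\theta$ or $\psi$ contribute $O^*(T^{-18})(|u|_E^2+|v|_E^2)$ to the form $Q$.

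Put $\bar u=\sum_au_a$, $\bar v=\sum_av_a$, and $\Pi=u^\top(I\otimes\varphi)u$.
The definition of $\varphi$ shows that $|\sum_ku_{a,k}x_k^j|\leq2\sqrt\Pi$ for $j=0,1,2$ and every $a$. Therefore
\begin{align*}
u^\top\bigl(E\otimes((2\kappa+\kappa^2)\Delta^2+2\kappa\mu)\bigr)u&=O^*(T^{-7})\,\Pi,\\
v^\top(E\otimes\kappa z\Delta)u&=O^*(T^{-6})\,|v|_E\sqrt\Pi.
\end{align*}
Since $\sum_k\bar u_k=0$, we also have
$$
-\tfrac12\bar u^\top\Delta^2\bar u-2\bar v^\top(z\Delta)\bar u+\bar v^\top(zz')\bar v=\ell^2,\quad\text{where}\quad\ell=\sum_kz_k(\bar u_k+\bar v_k).
$$
Now let
\begin{align*}
P={}&\ell^2+T^{-4}\|\bar u\|^2+\tfrac12\|\bar v\|^2+T^{-13}|u|_E^2+T^{-9}|v|_E^2\\
&+\tfrac12u^\top(I\otimes g)u+T^{-1}|v|_{500}^2.
\end{align*}
Collecting the estimates, we obtain
\begin{align*}
Q-P={}&-\tfrac12\Bigl(\sum_k\bar v_k\Bigr)^2+O^*\Bigl(T^{-10}\|\bar u\|^2+T^{-3}\|\bar u\|\|\bar v\|+T^{-1}\|\bar v\|^2\Bigr)\\
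&+O^*\Bigl(T^{-7}\Pi+T^{-6}|v|_E\sqrt\Pi+T^{-18}(|u|_E^2+|v|_E^2)\Bigr).
\end{align*}
From $\sum_k\bar v_k=T^{-2}\ell-T^{-1}\sum_kx_k(\bar u_k+\bar v_k)$ we get
$$
\Bigl(\sum_k\bar v_k\Bigr)^2=O^*\bigl(T^{-4}\ell^2+T^{-2}\Pi+T^{-2}\|\bar v\|^2\bigr).
$$
Since $g\succeq T^{-1}(\varphi+\Phi^6)$, we have $\Pi\leq2TP$.
Each term of $Q-P$ is therefore $O^*(T^{-1}P)$, and $P/2\leq Q\leq2P$ when $c_0$ is large.
Finally, $P$ lies between two positive multiples of $|u|_E^2+|v|_E^2+|u|_6^2+|v|_{500}^2$, because $g$ has degree at most $6$ and $\|\bar u\|\leq m|u|_E$, $\|\bar v\|\leq m|v|_E$.
\end{proof}

\section{Proof of the main theorem}

Let $\widehat H$ be the matrix which equals $1/\Delta^2$ at the near pairs and $H^0$ elsewhere. Put
$$
\cT(H^0)=(C^0,X^0,W^0),\qquad\cD=\cT(\widehat H)-\cT(H^0).
$$
From now on $p,\Gamma,S,\eta$ refer to $H^0$, and $\widehat\Gamma,\widehat S,\widehat\eta$ refer to $\widehat H$.
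The two triples have complementary properties.
The triple $\cT(\widehat H)$ has type $(6,500)$ by \eqref{far} and Lemma~\ref{positivity}.
The triple $\cT(H^0)$ has bounded degree: $p,\Gamma,S,\eta$ have degrees at most $1,6,102,213$, so $C^0,X^0,W^0$ have degree at most $500$.
Since all formulas act entry by entry, every block of $\cD$ vanishes outside the near pairs.

For $k\neq l$, the $(k,l)$ entries of $p,\Gamma,S,\theta,\psi$ are polynomials in the single number $H^0_{kl}$, of degrees exactly $1,2,44,46,92$.
Adding a suitable small constant to $H^0$, which preserves \eqref{far}, we may therefore assume that
\begin{equation}\label{generic}
\Gamma\neq0,\qquad S\neq\widehat S,\qquad\eta_{ab}\neq\widehat\eta_{ab}\quad(a\neq b)\qquad\text{at every near pair.}
\end{equation}

We now deform $\cT(H^0)$. The parameters are $\rho\geq0$, two finite sums
$$
\tau=\sum_nt_n\Phi^n,\qquad\sigma=\sum_nt'_n(1-\Phi^n)\qquad(t_n,t'_n\geq0),
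$$
and matrices $\xi_{ab}=\sum\xi_{ab}^{kl}L^{kl}$ for $a\leq b$, where the sum is over the near pairs and $\xi_{aa}^{kl}=\xi_{aa}^{lk}$.
We define a triple $\cM=(C,X,W)$, called the \emph{model}, block by block, omitting the subscript $ab$.
For $a<b$, put
\begin{gather*}
\gamma=1,\qquad\alpha=z-rW^0/z,\qquad
\beta=\begin{cases}\Delta\eta+\xi+\tau&(a\sim_3b),\\ \Delta\eta+\xi&(\text{otherwise}),\end{cases}\\
C=\beta^2,\quad X'=(X^0)',\quad X=\alpha\beta-rX',\quad W=W^0+\frac r2\bigl(z'^2-(W^0/z)^2\bigr).
\end{gather*}
For $a=b$, put
\begin{gather*}
\gamma=\Gamma,\qquad\alpha=S+\xi+\sigma,\qquad\beta=1,\\
C=\Gamma,\qquad X=X^0+\tfrac12\Gamma(\xi+\sigma),\qquad W=\tfrac12(z^2+z'^2-\Gamma\alpha^2).
\end{gather*}
This is a triple, because $\xi_{aa}$ and $\sigma$ are symmetric with zero diagonal. In every block we have
\begin{equation}\label{squares}
A=\gamma\alpha^2,\qquad B=\gamma\alpha\beta,\qquad C=\gamma\beta^2.
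\end{equation}
Hence $\cM$ satisfies \eqref{contact} with $\delta=0$, whatever the parameters are.

It follows that the triple $\cM+\cD$ satisfies \eqref{contact} at every pair $(k,l)$ that is not near.
At a near pair, the equation for $\cM+\cD$ in block $(a,b)$ is a polynomial equation involving only one coordinate of $\xi$, namely $\xi_{ab}^{kl}$.
When $a=b$, the pairs $(k,l)$ and $(l,k)$ give the same equation.
We call a choice of parameters \emph{regular} if every $\xi_{ab}^{kl}$ is a simple root of its equation.
In particular, $\cM+\cD$ then satisfies all of \eqref{contact}.
If we move one of the other parameters by a small amount $t$, then the implicit function theorem restores regularity with a change of $O(t)$ in $\xi$, and with no change in the blocks whose equations are unaffected.
This adjustment will always be understood.

\begin{lemma}\label{raising}
Let $n_0=10^5$. There is a regular choice of parameters with $0<\rho<1/2$ such that $\tau$ and $\sigma$ have degrees at most $n_0+3$ and $n_0$, and $\cM+\cD$ has type $(2n_0+6,2n_0+6)$.
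\end{lemma}

\begin{proof}
We start with all parameters equal to zero.
Then $\cM+\cD=\cT(\widehat H)$, which satisfies \eqref{limit} and has type $(6,500)$.
For $\cM+\cD$, the derivative of $AC-B^2$ with respect to $\xi_{ab}^{kl}$ is the $(k,l)$ entry of
$$
2z^2\Delta(\eta_{ab}-\widehat\eta_{ab})\quad(a<b),\qquad2\Gamma\widehat\Gamma(S-\widehat S)\quad(a=b).
$$
So this choice is regular, by \eqref{generic} and Lemma~\ref{positivity}.

Keeping $\rho=0$, we describe two operations on a regular choice for which $\cM+\cD$ has type $(i,j)$.
In both, $t>0$ is small in terms of everything chosen before.

\emph{Operation $\mathrm{P}_n$.}
Suppose that $\tau$ has degree at most $n$, that $i\geq n+2$, and that $j\geq n+1$. Add $t\Phi^n$ to $\tau$.
Only the blocks with $a\sim_3b$ change, and there $\beta-\tau=\Delta(p+\kappa)+\xi$ has degree at most $2$.
So $W$ does not change, and $X$ changes by a term $O(t)$ of degree at most $n+1$.
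The change in $C$ is a term $O(t)$ of degree at most $n+2$, plus
$$
(E_3-I)\otimes\Psi,\qquad\Psi=2t\tau\Phi^n+t^2\Phi^{2n}.
$$
The term $-I\otimes\Psi$ adds to the form a quantity lying between two positive multiples of $|u|_{2n}^2$.
All other terms contribute $O(t)$ times the old form; for $E_3\otimes\Psi$ this follows from \eqref{shared}.
The new type is therefore $(\max(i,2n),j)$.

\emph{Operation $\mathrm{V}_n$.}
Suppose that $\sigma^+=\sum_\nu t'_\nu\Phi^\nu$ has degree at most $n$, that $i\geq n+6$, and that $j\geq\max(2n+4,n+108)$. Add $t(1-\Phi^n)$ to $\sigma$.
Only the diagonal blocks change, and there $\alpha+\sigma^+$ has degree at most $102$.
So $\alpha^2$ changes by $\Psi=2t\sigma^+\Phi^n+t^2\Phi^{2n}$, plus a term $O(t)$ of degree at most $n+102$.
Moreover, $\Gamma+T^{-1}\Phi^6$ has degree at most $4$.
Hence $W$ changes by
$$
\frac1{2T}\,I\otimes\Phi^6\Psi,
$$
plus a term $O(t)$ of degree at most $\max(2n+4,n+108)$.
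The matrix $X$ changes by a term $O(t)$ of degree at most $n+6$, and $C$ does not change.
As before, the new type is $(i,\max(j,2n+6))$.

For $n=1,2,\dots,n_0$, apply $\mathrm{P}_{n+3}$ and then $\mathrm{V}_n$.
By induction, the type before the $n$-th round is $(2n+4,\max(500,2n+4))$, so both operations are allowed.
The final type is $(2n_0+6,2n_0+6)$.

Lastly, move $\rho$ to a small positive value.
The model changes by a term $O(\rho)$ of degree at most $n_0+504$, so the type is preserved.
\end{proof}

It remains to make $\delta$ positive.
This creates terms of degree greater than $2n_0+6$, and we add two positive terms of high degree to dominate them.

\begin{proof}[Proof of Theorem~\ref{clusters}]
Fix $\rho,\tau,\sigma$ as in Lemma~\ref{raising}, and let $Q_0$ be the form of $\cM+\cD$.
Since $r>0$, we may now specify a block of the model by $A,B,\oB,C$.
In each block, let $h$ be the present value of $\oB/4$ for $\cM$; we keep $h$ fixed when $\xi$ varies.
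It has degree at most $n_0+504$ if $a\sim_3b$, and at most $1000$ otherwise.
It is antisymmetric if $a=b$.

Put $n_1=1.1\,n_0$ and $n_2=1.2\,n_0$.
Let $\varepsilon>0$ be small and take $\delta=\varepsilon^2$, so that $\lambda=\varepsilon^2\rho^a$.
We modify the model as follows.

In the blocks with $a\sim_3b$, first add $\varepsilon\Phi^{n_2}$ to $\beta$.
Then, in every block $a\leq b$ except those with $a\sim_1b$, put
\begin{equation}\label{caseone}
A=\gamma\alpha^2,\quad B=\gamma\alpha\beta,\quad\oB=(4-\lambda^2A)h,\quad C=\gamma\beta^2+\lambda^2(4-\lambda^2A)h^2.
\end{equation}
In the blocks with $a\sim_1b$, put
\begin{align*}
\omega&=1+\varepsilon^4\Phi^{1000},&\alpha_1&=\alpha+\varepsilon\sqrt r\,\Phi^{n_1},\\
\alpha_2&=\omega^2\alpha_1-2(\omega^2-1)/\lambda,&\chi&=(2-\lambda\alpha_1)(2+\lambda\alpha_2).
\end{align*}
We have $2-\lambda\alpha_2=\omega^2(2-\lambda\alpha_1)$, and hence $4-\lambda^2\alpha_2^2=\omega^2\chi$. In these blocks we set
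\begin{equation}\label{casetwo}
A=\alpha_2^2,\qquad B=\alpha_2\beta,\qquad\oB=\omega\chi h,\qquad C=\beta^2+\lambda^2\chi h^2.
\end{equation}
Substitution shows that both \eqref{caseone} and \eqref{casetwo} satisfy \eqref{contact} identically.
The new model is a triple: for $a=b$, the matrices $A,B,C$ are symmetric, $\oB$ is antisymmetric, and $\alpha$ and $h$ have zero diagonal.

All these expressions are polynomials in $\varepsilon$ and $\xi$.
At $\varepsilon=0$ they reduce to \eqref{squares} and $\oB=4h$.
So at $\varepsilon=0$ the equations at the near pairs are the same as before, and the present value of $\xi$ gives back the old model.
By regularity, after changing $\xi$ by $O(\varepsilon)$, the new triple $\cM+\cD$ satisfies \eqref{contact} at every entry.

We turn to positivity. The model has changed by $O(\varepsilon)$.
Expand the change, and call a factor \emph{long} if it is $\tau$, $\sigma$, $\Phi^{n_1}$, $\Phi^{n_2}$, or the matrix $h$ of a block with $a\sim_3b$.
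A term with at most one long factor has degree at most $n_2+10^4<2n_0$, so it contributes $O(\varepsilon)Q_0$ to the form.
The terms with more than one long factor are all contained in the following list.
\begin{enumerate}
\item The term $(E_3-I)\otimes\Psi_1$ in $C$, where $\Psi_1=2\varepsilon\tau\Phi^{n_2}+\varepsilon^2\Phi^{2n_2}$.
\item The term $\frac12(I-E_1)\otimes\Psi_2$ in $W$, where $\Psi_2=\varepsilon^2\omega^4\Phi^{2n_1}$. It comes from the summand $r\Psi_2$ of $\alpha_2^2$.
\item The terms of $C$ containing $h^2$. They are $O(\varepsilon^4)$ and have degree at most $2n_2$.
\item The terms of $X$ coming from $\lambda^2Ah$ in the diagonal blocks. They are $O(\varepsilon^4)$ and have degree at most $2n_1$.
\item The terms of $X$ coming from the summand $-\lambda^2r\varepsilon^2\omega^3\Phi^{2n_1}h$ of $\omega\chi h$. This summand is a sum, over $1\leq j\leq4$, of terms $O(\varepsilon^{4j+2})$ of degree at most $2n_1+1000j$.
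\end{enumerate}
By \eqref{shared}, the parts of (1) and (2) involving $E_3$ and $E_1$ contribute $O(\varepsilon)Q_0$.
The parts involving $I$ turn $Q_0$ into
\begin{align*}
Q_1&=Q_0+\tfrac12u^\top(I\otimes\Psi_1)u+\tfrac12v^\top(I\otimes\Psi_2)v\\
&\geq Q_0+\tfrac12\varepsilon^2|u|_{2n_2}^2+\tfrac12\sum_{j=0}^4\varepsilon^{4j+2}|v|_{2n_1+1000j}^2.
\end{align*}
Since $2n_1+4000\leq2n_2$, the contributions of (3), (4), (5) are bounded by fixed multiples of
$$
\varepsilon^4|u|_{2n_2}^2,\qquad\varepsilon^4|v|_{2n_1}|u|_{2n_2},\qquad\sum_{j=1}^4\varepsilon^{4j+2}|v|_{2n_1+1000j}|u|_{2n_2},
$$
and each of these is $O(\varepsilon^2)Q_1$.
The square subtracted in \eqref{corrected} is $O(\varepsilon^4)|v|_2^2=O(\varepsilon^4)Q_0$.

Thus, for small $\varepsilon$, the form \eqref{corrected} of $\cM+\cD$ lies between $Q_1/2$ and $2Q_1$.
It is positive semi-definite, and it vanishes when $|u|_E=|v|_E=|u|_{2n_2}=|v|_{2n_2}=0$.
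By \eqref{dimension}, its rank is at most
$$
2\bigl(3m^2K+M\dim V_{2n_2}\bigr)=O(m^2R^3+m^3R^2\log R).
$$
The numbers $\delta\rho^az_k$ are less than $1$ for small $\varepsilon$, and they are distinct because $\rho<1/2$ and $T^2<z_1<\dots<z_K<2T^2$.
Lemma~\ref{realization} now gives $MK=m^3R^3$ lines at pairwise distance $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{clusters} with $R$ large and $m=\lceil R/\log R\rceil$.
We obtain at least $R^6/(\log R)^3$ lines in dimension $O(R^5/(\log R)^2)$.
For large $d$, take $R=\lfloor c'd^{1/5}(\log d)^{2/5}\rfloor$ with a small absolute constant $c'>0$.
Then the dimension is at most $d$, and the number of lines is at least a constant times $d^{6/5}(\log d)^{-3/5}$.
Decreasing the constant takes care of the remaining values of $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flats}]
We show that $N_{k+2}(d+n+2)\geq n\,N_k(d)$ for every $n\geq1$.
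The corollary follows by applying this $\lfloor k/2\rfloor$ times, with $n$ proportional to $d$, starting from $N_0(d)=d+1$ or from Theorem~\ref{main}.

For a large real number $\Lambda$, put $y_i=\Lambda^i$ and $c_i=\frac{\sqrt3}2y_i$ $(1\leq i\leq n)$.
Given unit vectors $w_1,\dots,w_n\in\R^n$, consider the lines $(y_i,0)+\R(c_i,w_i)$ in $\R\times\R^n$.
With $w=\langle w_i,w_j\rangle$, the squared distance between the $i$-th and the $j$-th line is the quotient of Gram determinants
$$
\frac{(y_i-y_j)^2(1-w^2)}{c_i^2+c_j^2-2c_ic_jw+1-w^2}.
$$
Equate the numerator and the denominator, and divide by $\max(y_i,y_j)^2$.
As $\Lambda\to\infty$, this equation tends to $1-w^2=3/4$, which has the simple root $1/2$.
For large $\Lambda$, the roots near $1/2$ form a positive definite matrix when completed by a unit diagonal.
So the $w_i$ can be chosen to make all the distances equal to $1$.

Let $F_a$ $(1\leq a\leq N_k(d))$ be $k$-dimensional affine subspaces of $\R^d$ at pairwise distance $1$.
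Choose orthonormal bases $(e_a,f_a)$ of $\R^2$ such that no two of the $f_a$ are parallel, and put
$$
P_{a,i}=(y_ie_a,0)+\R(c_ie_a,w_i)+\R(f_a,0)\subset\R^2\times\R^n.
$$
For $i\neq j$, the planes $P_{a,i}$ and $P_{a,j}$ are at distance $1$.
For $a\neq b$, the planes $P_{a,i}$ and $P_{b,j}$ meet, since they contain non-parallel lines of $\R^2\times\{0\}$.
Hence the subspaces $F_a\times P_{a,i}$ are at pairwise distance $1$.
\end{proof}

\begin{remark}
The order of growth of $N(d)$ is not determined here, and we do not claim that the exponent $6/5$ is optimal.
It reflects two costs: each cluster of $K$ lines uses about $K^{2/3}\log K$ coordinates of its own, and we need $m^3$ clusters to save a factor of $m$ on the shared coordinates.
The constant $c$ given by the proof is very small, so Theorem~\ref{main} improves on $2d-2$ only in very high dimensions.
\end{remark}

\end{document}
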